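# Gaussian approximation for many ellipsoids and the critical dimension of the simultaneous likelihood bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a normalized sum of $n$ i.i.d. random vectors made of $K$ arbitrarily dependent sub-Gaussian blocks of dimension at most $p$, and put $L=\log(Kn)$. We show that the probability that every block lies in a prescribed ellipsoid differs from its Gaussian counterpart by at most $L\sqrt{(p+L)/n}$, up to a power of $\log n$. This rate is sharp. For arbitrary convex sets we obtain $\sqrt L\,(p+L)/\sqrt n$. We deduce that simultaneous bootstrap likelihood-ratio confidence sets for $K$ smooth misspecified models are valid when $(p+L)L^2\ll n$ and $p^3L\ll n^2$. The original condition was $p^3L^{12}\ll n$. For polynomially many models the critical dimension is $n^{2/3}$, and beyond it the coverage can tend to zero.

## 1. Introduction and results

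Zhilova [Z15] proposed to calibrate $K$ likelihood-ratio confidence sets, each of dimension at most $p$, by a single multiplier bootstrap. The models may be misspecified and arbitrarily dependent. We ask how large $p$ and $K$ may be, both for this procedure and for the central limit theorem behind it.

Throughout, $n\ge3$, $L=\log(Kn)$, and $C,c$ are positive absolute constants.

### 1.1 The central limit theorem

Let $X=(X^{(1)},\dots,X^{(K)})$ be a centred random vector whose blocks have dimension at most $p$. Assume that for some $B\ge1$,
$$
\mathbb E e^{u\cdot X^{(k)}}\le \exp\{B^2\operatorname{Var}(u\cdot X^{(k)})/2\}\qquad\text{for all }k,u. \tag{1}
$$
Nothing is assumed about the dependence between blocks, and the covariance may be singular. Let $S=n^{-1/2}\sum_{i\le n}X_i$ for i.i.d. copies $X_i$, and let $G\sim N(0,\operatorname{Cov}X)$.

We compare $S$ and $G$ on product sets $A=A_1\times\dots\times A_K$. By an *ellipsoid* we mean any sublevel set of a convex polynomial of degree at most two.

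The original bound and the best previous bounds are as follows, up to powers of $\log n$.

| Sets | Error | Source |
|---|---|---|
| $K$ centred balls | $(p^3L^{12}/n)^{1/8}$ | [Z15] |
| $p=1$ (rectangles) | $L^{3/2}/\sqrt n$ | [CCKK26]; see also [CCK13, CCKK22, GZ26, LM26] |
| $K=1$, ellipsoids | $\sqrt{p/n}$ | [Z26b] |
| $K=1$, convex sets | $p/\sqrt n$ | [Z26a]; see also [B03, FK24, L26] |

The last three results allow weaker tails and non-identical distributions, and the last two have no logarithmic factor. When both $p$ and $K$ are large, they yield only $(p+L)^{3/2}/\sqrt n$ through polyhedral approximation, or at best $Kp/\sqrt n$. For $K\ge\sqrt n$ they therefore still require $p^3\ll n$. Related work treats sparsely convex sets [CCK17] and maxima of degenerate $U$-statistics [IK25, CH26].

We state our theorem in a conditional form that also covers the bootstrap. Taking $Y$ constant gives the Berry–Esseen bound.

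**Theorem 1.** Let $(X_i,Y_i)$ be i.i.d. copies of $(X,Y)$, where $X$ satisfies (1) and $\mathbb E[X\mid Y]=0$. Let $q=\lceil\log n\rceil$. Then
$$
\big\|\mathbb P(S\in A\mid Y_1,\dots,Y_n)-\mathbb P(G\in A)\big\|_{q}\le \frac{CB^C(\log n)^{3/2}}{\sqrt n}\times
\begin{cases}L\sqrt{p+L}&\text{if all }A_k\text{ are ellipsoids},\\ \sqrt L\,(p+L)&\text{if all }A_k\text{ are closed and convex.}\end{cases}
$$

### 1.2 The likelihood bootstrap

Let $Y_1,\dots,Y_n$ be i.i.d. Model $k$ has a possibly misspecified log-likelihood $m_k(y,\theta)$, of class $C^4$ on a closed convex set $\Theta_k\subset\mathbb R^{p_k}$ with $p_k\le p$. Likelihood ratios are affine invariant, so we normalize the target $\theta_k^*=\arg\max\mathbb Em_k(Y,\cdot)$ to be $0$, and $-\nabla^2\mathbb Em_k(Y,0)$ to be $I$. Assume the following for every $k$.

* **(A1)** $\{|\theta|\le1/B\}\subset\Theta_k\subset\{|\theta|\le B\}$, and $-\nabla^2\mathbb Em_k(Y,\theta)\succeq I/B$ on $\Theta_k$.
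* **(A2)** $\operatorname{Cov}\nabla m_k(Y,0)\succeq I/B$.
* **(A3)** There are seminorms $N_k(y;\cdot)$ with $\mathbb E\exp\{N_k(Y;v)^2/B^2\}\le2$ for $|v|=1$, such that $|\nabla^jm_k(y,\theta)[v_1,\dots,v_j]|\le\prod_{a\le j}N_k(y;v_a)$. This is required for $j=1$ at $\theta=0$, and for $j=2,3,4$ on $\Theta_k$.

For example, (A3) holds with $N=C|x\cdot v|$ in logistic regression with a sub-Gaussian design vector $x$.

Let $\tilde\theta_k$ be the maximum likelihood estimator. Let $u_i=1+e_i$, with i.i.d. $e_i\sim N(0,1)$ independent of the data, and write $\mathbb P^\circ$ for probability given the data. Define $T_k,T_k^\circ\ge0$ by
$$
T_k^2=2\sum_i\{m_k(Y_i,\tilde\theta_k)-m_k(Y_i,0)\},\qquad
T_k^{\circ2}=2\sup_{\theta\in\Theta_k}\sum_iu_i\{m_k(Y_i,\theta)-m_k(Y_i,\tilde\theta_k)\}.
$$
The procedure of [Z15] uses the marginal quantiles $z_k^\circ(c)=\inf\{z:\mathbb P^\circ(T_k^\circ>z)\le c\}$ and the corrected level
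$$
c^\circ=\sup\{c\in(0,\alpha]:\ \mathbb P^\circ(\exists k:\ T_k^\circ>z_k^\circ(c))\le\alpha\}.
$$
Its simultaneous *coverage* is $\mathbb P(T_k\le z_k^\circ(c^\circ)\text{ for all }k)$.

**Theorem 2.** Under (A1)–(A3), for every $\alpha\in(0,1)$ the coverage differs from $1-\alpha$ by at most
$$
C(B\log n)^C\Big(L\sqrt{\frac{p+L}n}+\frac{\sqrt{p^3L}}n\Big).
$$

The guarantee of [SZ15] for $K=1$ requires $p^3\ll n$, and that of [Z15] requires $p^3L^{12}\ll n$. The latter also requires the corrected level to exceed the marginal approximation error, whereas here it may be as small as $\alpha/K$. The exponent $2/3$ was known for the chi-square approximation of a single likelihood ratio in correctly specified exponential families [Po88]; see also [HMZX21].

### 1.3 Sharpness

**Theorem 3.**

(a) If $K\ge n\ge C$ and $CL\le p\le n/L^2$, there are $X$ satisfying (1) with $B=2$ and ellipsoids $A_k$ such that $|\mathbb P(S\in A)-\mathbb P(G\in A)|\ge cL\sqrt{p/n}$.

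(b) Fix $\alpha\in(0,1)$ and $\epsilon>0$. If $p^3\log(2K)/n^2\to\infty$ and $pL^2\le n^{1-\epsilon}$, there are models satisfying (A1)–(A3) with a fixed $B$ whose coverage tends to $0$.

(c) The conclusion of (b) also holds if $p=1$, $L^3/n\to\infty$ and $L^2/n\to0$.

The lower bounds $L^{3/2}/\sqrt n$ [FK21, CCKK26] and $\sqrt{p/n}$ [Z26b] are known. Together with (a), they show that the ellipsoid bound in Theorem 1 is sharp up to powers of $\log n$.

For the bootstrap, write $p=n^a$ and $\log K=n^b$. The procedure is valid if
$$
3b<1,\qquad a+2b<1,\qquad 3a+b<2 .
$$
Models may be repeated and may have dimension below $p$. Hence the procedure can fail whenever $b>1/3$, and whenever $b<1/5$ and $3a+b>2$. So for $b<1/5$ the critical dimension is $(n^2/\log K)^{1/3}$, up to powers of $\log n$.

Three things are left open.

* The bootstrap region $1/5<b<1/3$, $1-2b\le a\le3/5$ is not decided.
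* We do not claim that the convex bound in Theorem 1 is sharp under (1).
* Theorem 2 assumes identical distributions and more smoothness than [Z15]. Under weaker smoothness, $p^3\ll n$ can be necessary for Wilks-type results [A14].

### 1.4 Method

We use Lindeberg replacement with a recursive bound on boundary probabilities. Logistic smoothing and a Gaussian "seed" appear in [CCKK26]; see [GZ26, LM26] for related rank-free and recursive estimates. Three further ideas handle curved boundaries.

1. Once the $p$ coordinates of the active constraint are frozen, its boundary weight is log-concave in all other coordinates. The difficult part of the Taylor remainder then has one sign, and these parts telescope.
2. What remains after telescoping is a derivative in the Gaussian variance. A homothety argument bounds it.
3. Outside $O(L)$ directions, the normal to an ellipsoid is controlled by a one-parameter family of affine maps. For general convex sets, the corresponding term is cancelled by slightly changing the variance of each replacing Gaussian.

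## 2. Conventions and reduction

Put
$$
\ell=\log n,\qquad R=\sqrt p+10\sqrt L,\qquad D=R\sqrt L,\qquad \varepsilon=\sqrt{\ell/n}.
$$
Until Section 7, the symbols $\lesssim$ and $O(\cdot)$ hide factors $CB^C$, and $C_0,\dots,C_4$ are large constants of this form. We may assume that $RL\ell^{3/2}/\sqrt n$ is smaller than the reciprocal of any prescribed such constant, since otherwise Theorem 1 is trivial. In particular $R^2\le n$.

An event is *rare* if its probability is at most $Ce^{-20L}$. By Cauchy–Schwarz, $K^2$ rare events contribute $O(n^{-5})$ in total to expectations of variables whose $L^2$ norms are $O(n^4)$. We use this without comment. The letter $Z$ denotes a standard Gaussian vector of the appropriate dimension.

Besides Gaussian concentration and Bernstein's inequality, we use the following standard facts.

* **(F1)** [HKZ12, V18] Suppose $\mathbb Ee^{u\cdot\xi}\le e^{B^2|u|^2/2}$ for all $u\in\mathbb R^p$. Then $\||M\xi|\|_r\lesssim\|M\|_{HS}+\sqrt r\|M\|$. Outside a rare event, the sample second-moment matrix of $N\ge R^2$ copies of $\xi$ is within $O(R/\sqrt N)$ of its mean in operator norm.
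* **(F2)** (Maurey–Pisier [Ps86].) For convex $\phi$, $\mathbb E\phi(\Psi(Z)-\mathbb E\Psi(Z))\le\mathbb E\phi(\frac\pi2\nabla\Psi(Z)Z')$, where $Z'$ is an independent copy of $Z$. In particular $\|F(Z)-\mathbb EF(Z)\|_r\le C\sqrt r\,\||\nabla F(Z)|\|_r$.
* **(F3)** (Prékopa; Brascamp–Lieb [BL76].) Marginals of log-concave functions are log-concave. A law whose density relative to $N(0,I)$ is log-concave has covariance at most $I$.
* **(F4)** (Talagrand [T95].) A convex 1-Lipschitz function of independent signs has sub-Gaussian tails about its median, with absolute constants.
* **(F5)** [Pi94, Theorem 4.1] For martingale differences $d_j$ and $q\ge2$,
$$\textstyle\|\sum d_j\|_q\le C\sqrt q\,\|(\sum\mathbb E_{j-1}d_j^2)^{1/2}\|_q+Cq\,\|\max|d_j|\|_q .$$

**Reduction.** Write $X$ as a linear image of an isotropic vector in $\mathbb R^d$, where $d=\operatorname{rank}\operatorname{Cov}X$, and call that vector $X$ from now on. Block $k$ is a linear function of $P_kX$, where $P_k$ is the orthogonal projection onto the row space $E_k$ of the $k$th block of the linear map. Thus $\dim E_k\le p$, each $P_kX$ satisfies the hypothesis of (F1), and $G$ becomes $Z$.

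The indicator of $\{Q\le0\}$ is the pointwise limit, as $\epsilon\downarrow0$, of those of $\{Q+\epsilon^2|x|^2\le\epsilon\}$. A closed convex set is a decreasing limit of polyhedra. After discarding trivial constraints, it therefore suffices to treat the set $\{\Phi\le0\}$, where $\Phi=\max_kf_k$, $f_k=f_k\circ P_k$, and one of two cases holds.

* **Case $\chi=0$.** Each $f_k$ is the signed distance to a bounded ellipsoid with nonempty interior in $E_k$, negative inside. Put $\rho=\sqrt L$.
* **Case $\chi=1$.** Each $f_k$ is a maximum of finitely many affine functions with unit gradients. Put $\rho=R$.

In both cases $f_k$ is convex, and off a closed null set it is smooth with $|\nabla f_k|=1$. Both classes are preserved by $f\mapsto f(x+\sigma\,\cdot)/\sigma$. The bound to be proved is $O(\rho D\ell^{3/2}/\sqrt n)$.

## 3. One constraint

In this section $f$ is a function of either class on one space $E_k$. To lighten notation we write $E_k=\mathbb R^p$. The results remain true when $L$ is replaced by any number in $[L,n]$, with $R$ and "rare" changed accordingly.

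Call a centred pair $\zeta=(\xi,\xi')$ in $\mathbb R^p\times\mathbb R^p$ *regular* if $\xi$ has a density, $\operatorname{Cov}\xi=I$, $\mathbb E\xi\xi'^\top=0$, and for all $M$, $b$ and $2\le r\le100L$,
$$
\|\zeta^\top M\zeta-\mathbb E\zeta^\top M\zeta+b\cdot\zeta\|_r\lesssim\sqrt r\,(\|M\|_{HS}+|b|)+r\|M\|. \tag{2}
$$
Inequality (2) holds in two situations.

(i) *$\zeta$ is a centred $2$-Lipschitz image of $Z$.* Then $\zeta$ is sub-Gaussian. Apply (F2) and then (F1).

(ii) *$\zeta=N^{-1/2}\sum_{i\le N}\zeta_i$ with i.i.d. $B$-sub-Gaussian $\zeta_i$ and $N\ge R^2$.* The off-diagonal part of the quadratic form equals $4\mathbb E_I[\zeta_I^\top M\zeta_{I^c}]$, where $I$ is a uniformly random subset and $\zeta_I=N^{-1/2}\sum_{i\in I}\zeta_i$. Condition on $\zeta_{I^c}$ and use (F1). Each diagonal term $\zeta_i^\top M\zeta_i$ has sub-exponential norm $O(\|M\|_{\rm nuc})=O(\sqrt p\,\|M\|_{HS})$. Bernstein's inequality bounds their centred average, because $N\ge\max(p,r)$.

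**Lemma 1.** Let $\chi=0$ and let $(\xi,\xi')$ be regular. With probability at least $1-Ce^{-90L}$,
$$
|\nabla f(\xi)\cdot\xi'|\lesssim\sqrt L,\qquad \xi\cdot\nabla f(\xi)-\Delta f(\xi)\lesssim\sqrt L .
$$

*Proof.* Let $r=\lceil C_0L\rceil$. If $p\le r$, both claims follow from $|\xi|+|\xi'|\lesssim\sqrt L$ and $\Delta f\ge0$. Assume $p>r$.

Write the ellipsoid as $\{x:\sum(x_i+a_i)^2/\alpha_i\le1\}$ with $\alpha_1\le\dots\le\alpha_p$, and put $z=x+a$. For $z_1\neq0$, the equation $\sum\alpha_iz_i^2/(\alpha_i+\lambda)^2=1$ has a unique root $\lambda>-\alpha_1$, which is smooth in $z$. The point $(\alpha_iz_i/(\alpha_i+\lambda))_i$ minimizes the strictly convex function $y\mapsto|y-z|^2+\lambda\sum y_i^2/\alpha_i$, so it is the unique nearest boundary point. Hence
$$
\nabla f=M_\lambda z/|M_\lambda z|,\qquad M_\lambda=\operatorname{diag}\big((\alpha_i+\lambda)^{-1}\big).
$$
Differentiation shows that $\nabla^2f\succeq0$ differs from $M_\lambda/|M_\lambda z|$ by a matrix of rank at most two. By interlacing of singular values, $\Delta f\ge\sum_{i>2}(\alpha_i+\lambda)^{-1}/|M_\lambda z|$.

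Let $H=H_\lambda$ be the positive multiple of $\operatorname{diag}((\max(\alpha_i,\alpha_r)+\lambda)^{-1})$ for which $\|H\|_{HS}^2+|Ha|^2=1$. Then $\|H\|\le r^{-1/2}$. Let $\Pi$ project onto the coordinates $i>r$. For some $\kappa$ with $0\le\kappa\le1/|Hz|$,
$$
\Pi\nabla f=\kappa\,\Pi Hz,\qquad \Delta f\ge\kappa\operatorname{tr}\Pi H. \tag{3}
$$
Take $z=\xi+a$. For each fixed $\lambda$, (2) gives with probability at least $1-Ce^{-100L}$
$$
\big||Hz|^2-1\big|\lesssim\sqrt{L/r},\qquad|\xi'\cdot\Pi Hz|\lesssim\sqrt L,\qquad|\xi\cdot\Pi Hz-\operatorname{tr}\Pi H|\lesssim\sqrt L. \tag{4}
$$

We make (4) uniform in $\lambda$. The $2p$ coordinates of the curve $\lambda\mapsto(H_\lambda,H_\lambda a)$ lie in $[-1,1]$ and have constant signs. Their squares are rational functions of degree at most $2p$. So the curve has length at most $Cp^2$ and has an $n^{-2}$-net of size $Cn^4$. When $|\xi|+|\xi'|\lesssim R$, the three expressions in (4) are $O(n)$-Lipschitz in $(H,Ha)$. A union bound gives (4) for all $\lambda$.

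For large $C_0$ we get $\kappa\le2$. Finally $|(I-\Pi)\xi|+|(I-\Pi)\xi'|\lesssim\sqrt L$ by (2). The claims now follow from (3) and (4). ∎

**Lemma 2.** (a) Let $\Psi:\mathbb R^p\to\mathbb R^p$ be 1-Lipschitz, with $\mathbb E\Psi(Z)=0$ and $\mathbb E\Psi(Z)Z^\top=0$. Outside a rare event,
$$|\nabla f(Z)\cdot\Psi(Z)|\le2\chi\,Z\cdot\nabla f(Z)+O(\sqrt L).$$

(b) Let $V=N^{-1/2}\sum_{i\le N}P_kX_i$ with $N\ge C_0R^2$, independent of $Z$. Put $(\sigma_-,\sigma_+)=(1,1)$ if $\chi=0$, and $(\sigma_-,\sigma_+)=(1/(8\sqrt\ell),4)$ if $\chi=1$. Outside a rare event,
$$f(\sigma_-Z)-O(\sqrt L)\le f(V)\le f(\sigma_+Z)+O(\sqrt L).$$

*Proof.* **Case $\chi=0$.** Part (a) is Lemma 1 for the pair $(Z,\Psi(Z))$. For (b), put $\xi_\theta=V\cos\theta+Z\sin\theta$ and $\xi_\theta'=\partial_\theta\xi_\theta$. This pair is regular for $0<\theta\le\pi/2$, and
$$f(Z)-f(V)=\int_0^{\pi/2}\nabla f(\xi_\theta)\cdot\xi'_\theta\,d\theta .$$
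By Lemma 1, the excess of the absolute value of the integrand over $O(\sqrt L)$ has mean at most $C\sqrt p\,e^{-45L}$. Apply Markov's inequality.

**Case $\chi=1$.** Convexity gives $\nabla f(Z)\cdot(\pm\Psi/2-Z)\le f(\pm\Psi/2)-f(Z)$. The right side is a $\frac32$-Lipschitz function of $Z$, and its mean is nonpositive by (F2). Gaussian concentration proves (a).

For (b), write $X_i$ for $P_kX_i$. We swap with independent copies $X_i'$, as in [Pa03, Z26a]. Put
$$V_0=N^{-1/2}\sum(X_i+X_i')/2,\qquad d_i=(X_i-X_i')/2 .$$
For independent signs $\epsilon_i$, the two vectors $V_0\pm N^{-1/2}\sum\epsilon_id_i$ are independent copies of $V$. Outside a rare event, $I/4\preceq N^{-1}\sum d_id_i^\top\preceq I$. By (F4), applied given all $X_i,X_i'$, the values of $f$ at the two copies differ by $O(\sqrt L)$ outside a rare event. Thus $f(V)$ is within $O(\sqrt L)$ of its median, and hence of its mean, outside a rare event. The same holds for $f(\sigma_\pm Z)$, so it remains to compare means.

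Let $g_i$ be independent standard normals. Symmetrization, Jensen's inequality and (F1) give
$$
\textstyle\mathbb Ef(V)\le\mathbb Ef(2N^{-1/2}\sum\epsilon_iX_i)\le\mathbb Ef(\sqrt{2\pi/N}\sum g_iX_i)\le\mathbb Ef(4Z)+O(1).
$$
In the other direction, $\epsilon_i$ dominates in convex order the variable $g_i/(4\sqrt\ell)$ truncated to $[-1,1]$. Removing the truncation costs $O(1)$. Conditioning on all $X_i,X_i'$ therefore gives
$$\mathbb Ef(V)\ge\mathbb Ef(V_0+\sigma_-Z)-O(1)\ge\mathbb Ef(\sigma_-Z)-O(1).\qquad∎$$

## 4. Gaussian estimates for many constraints

Call $g:\mathbb R^d\to[0,1]$ *admissible* if there is a subspace $E$ of dimension at most $p$ such that $g$ is log-concave on every translate of $E^\perp$. Write $\tau=e^{-20L}$.

**Lemma 3.** Let $g$ be admissible and $\gamma=\mathbb Eg(Z)$. Then
$$
|\mathbb E[g(Z)Z]|^2\le2\gamma^2\log(1/\gamma),\qquad \mathbb E[g(Z)(|Z|^2-d)]\le CD(\gamma+\tau). \tag{5}
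$$
If $\frac12\le r\le r'\le r+2/D$ and $|a-a'|\le L^{-1/2}$, then
$$
\mathbb Eg(a'+r'Z)\le C\{\mathbb Eg(a+rZ)+\tau\}. \tag{6}
$$

*Proof.* Let $\mathbb E_g$ denote expectation under the law with density $g/\gamma$ relative to $N(0,I)$. Its relative entropy is at most $\lambda=\log(1/\gamma)$, so $\mathbb E_g\phi\le\lambda+\log\mathbb Ee^{\phi}$ for every $\phi$. Linear $\phi$ give the first inequality. Multiples of $|P_EZ|^2-\dim E$ give
$$\mathbb E_g|P_EZ|^2-\dim E\le C(\sqrt{p\lambda}+\lambda).$$
Under the tilted law and given $P_EZ$, the component in $E^\perp$ has covariance at most $I$ by (F3). Its conditional mean $\mu$ satisfies $\mathbb E_g|\mu|^2\le2\lambda$, as one sees by taking $\phi=\mu\cdot Z-|\mu|^2/2$. Hence $\mathbb E_g|Z|^2-d\le C(\sqrt{p\lambda}+\lambda)$. Since
$$\gamma\log(1/\gamma)\le20L\gamma+\tau, \tag{7}$$
the second inequality follows.

Now apply (5) and (7) to $g(a+r\,\cdot)$. The function $\log\{\mathbb Eg(a+rZ)+\tau\}$ has gradient in $a$ of norm at most $C\sqrt L$, and derivative in $r$ at most $CD$. This gives (6). ∎

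**Lemma 4.** Let $F_v(s)=\mathbb P(\Phi(\sqrt vZ)\le s)$. Then
$$|F_v(s)-F_v(s')|\lesssim\rho|s-s'|/\sqrt v,\qquad|F_v(s)-F_{v'}(s)|\le CD|\log(v/v')|.$$

*Proof.* For the first bound, which extends Nazarov's inequality [N03], rescale to $v=1$. Let $\phi:\mathbb R\to[0,1]$ be smooth and nondecreasing. The distributional Laplacian of the convex function $\Phi$ dominates its pointwise Laplacian. At almost every point, a maximizing index $k$ satisfies $\nabla\Phi=\nabla f_k$ and $\Delta\Phi\ge\Delta f_k$. Since $|\nabla\Phi|=1$, Gaussian integration by parts gives
$$
\mathbb E\phi'(\Phi)\le\mathbb E[\phi(\Phi)(Z\cdot\nabla\Phi-\Delta\Phi)]\le\mathbb E\max_k(Z\cdot\nabla f_k-\Delta f_k)_+ .
$$
This is at most $\mathbb E\max_k|P_kZ|\le CR$. When $\chi=0$ it is $O(\sqrt L)$ by Lemma 1.

For the second bound, $2v\,\partial_vF_v(s)=\mathbb E[g_0(Z)(|Z|^2-d)]$ with $g_0=\mathbf 1\{\Phi(\sqrt v\,\cdot)\le s\}$. Let $g_k$ be the indicator that $k$ is the first index with $f_k(\sqrt v\,\cdot)>s$. The functions $g_0,\dots,g_K$ are admissible and sum to one. Applying (5) to $g_0$ bounds the derivative from above, and applying it to $g_1,\dots,g_K$ bounds it from below. ∎

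**Smoothing.** Let $\beta=\sqrt n/(C_1\sqrt\ell)$. For a level $s$, put $\varphi_0=0$, $\varphi_k=\beta(f_k-s)$ for $k\ge1$, and
$$
\pi_k=e^{\varphi_k}\Big/\sum_{j=0}^Ke^{\varphi_j},\qquad h=\pi_0,\qquad w^k=\beta\pi_0\pi_k,\qquad w=\sum_{k\ge1}w^k .
$$
Then $\partial_sh=w\le\beta$ and $\nabla h=-\sum_kw^k\nabla f_k$. The function $w^k$ is log-concave on every translate of $E_k^\perp$, because $\varphi_k$ is constant there and $\log\sum_je^{\varphi_j}$ is convex. Write $h_t(x)=\mathbb Eh(x+\sqrt tZ)$, and define $w_t$ likewise.

**Lemma 5.** Let $0<t\le2$, $t\le t'\le t(1+1/D)$ and $t^-=t(1-1/D)^2$. For all $x$,
$$
w_t(x)\lesssim w_{t^-}(x)+n^{-5},\qquad w_t(x)-w_{t'}(x)\lesssim D\,\frac{t'-t}t\,w_{t^-}(x)+n^{-5}.
$$

*Proof.* The first claim is (6) for the functions $w^k/\beta$. For the second, again by (6), it suffices to prove $-t\,\partial_tw_t\lesssim Dw_{t^-}+n^{-5}$ for all $t\le3$.

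Absorb $x$ and $\sqrt t$ into the $\varphi_j$, which are then $\sqrt n$-Lipschitz. Fix $k$, and put $g=\pi_0\pi_k$ and $r_0=1-1/D$. In this proof, *small* means at most $CKn^3\sqrt\tau$. We must show
$$\mathbb E[g(Z)(d-|Z|^2)]\le CD\,\mathbb Eg(r_0Z)+\text{small}.$$

Outside a rare event, $\big||P_kZ|^2-\dim E_k\big|\le CD$. By (6), this handles the $E_k$-part of $d-|Z|^2$. On the same set, the density of $P_kZ$ is at most $C$ times that of $r_0P_kZ$, because $p\le D^2$. It therefore suffices to freeze the $E_k$-coordinate and prove the displayed inequality on $E_k^\perp$. From now on, all vectors and gradients lie in that space.

There $g=e^{-V}$, where $V=2\log\sum_je^{\varphi_j}-\varphi_k\ge0$ is convex and $\varphi_k$ is constant. By integration by parts, the left side equals $\mathbb E[g\,Z\cdot\nabla V]$, with $\nabla V=2\sum_j\pi_j\nabla\varphi_j$. If $\gamma=\mathbb Eg\le\tau$, this is small by Cauchy–Schwarz.

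Otherwise let $z_0=\mathbb E[gZ]/\gamma$. By (5), $|z_0|^2\le40L$. By Jensen's inequality, $V(z_0)\le\mathbb E[gV]/\gamma\le\log(1/\gamma)\le20L$. Put $b_j(z)=(z-z_0)\cdot\nabla\varphi_j(z)$. Convexity gives
$$
b_j(z)\ge\varphi_j(z)-\varphi_j(z_0)=\log\frac{\pi_j(z)}{\pi_j(z_0)}+\frac{V(z)-V(z_0)}2\ge\log\pi_j(z)-10L .
$$
Hence $\sum_j\pi_j(b_j)_-\le\log(K+1)+10L\le11L$.

Define $g_j=g\,\pi_j\min\{(b_j)_+,n^2\}$. Since $\mathbb E[g\,z_0\cdot\nabla V]=-\gamma|z_0|^2\le0$, and $b_j(Z)>n^2$ is rare,
$$
\mathbb E[g\,Z\cdot\nabla V]\le2\sum_j\mathbb Eg_j(Z)+\text{small}.
$$
Each $g_j/n^2$ is admissible, since $\varphi_j$ and $b_j$ depend only on the projection onto $P_k^\perp E_j$.

Let $Z_r=z_0+r(Z-z_0)$ and $\psi(r)=\mathbb Eg(Z_r)$ for $r\in[r_0,1]$. Then
$$
-r\psi'(r)=2\,\mathbb E\Big[\Big(g\sum_j\pi_jb_j\Big)(Z_r)\Big]\ge2\sum_j\mathbb Eg_j(Z_r)-22L\,\psi(r).
$$
Because $D\ge10L$, we have $(1-r)|z_0|\le L^{-1/2}$. So (6) gives
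$$\mathbb Eg_j(Z)\le C\{\mathbb Eg_j(Z_r)+n^2\tau\},\qquad\psi(r)\le C\{\mathbb Eg(r_0Z)+\tau\}.$$
Divide the differential inequality by $r$ and integrate over $[r_0,1]$, an interval of length $1/D$. As $\psi(1)\ge0$, we obtain $\sum_j\mathbb Eg_j(Z)\le CD\,\mathbb Eg(r_0Z)+\text{small}$. ∎

## 5. One replacement step

Put $t_*=C_2R^2\ell/n$ and $J_t(x)=\sum_k\mathbb E[(w^k\nabla f_k)(x+\sqrt tZ)\cdot Z]$.

**Lemma 6.** Let $t\in[t_*,2]$. Let $X'$ be either $X$, in which case $\sigma=1$, or an $N(0,\sigma^2I)$ vector with $\sigma^2\in[\frac12,2]$. Fix $x$, and write $x'=x+X'/\sqrt n$, $W=w_t(x)$ and $J=J_t(x)$. There is a number $\mathcal D\ge0$ such that
$$
\mathcal D=W-\mathbb Ew_t(x')+O\Big(\frac{DW}{nt}+n^{-5}\Big), \tag{8}
$$
$$
\Big|\mathbb Eh_t(x')-h_t(x)+\frac{\sigma^2J}{2n\sqrt t}\Big|\le\frac{\chi C_3RJ}{n^{3/2}t}+O\Big(\varepsilon\mathcal D+\frac{\varepsilon DW}{nt}+n^{-5}\Big). \tag{9}
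$$
Here $C_3$ does not depend on $C_2$. Moreover, if $\Xi$ is either $h_t(x')-h_t(x)-\nabla h_t(x)\cdot(x'-x)$ or $\varepsilon\{w_t(x')-W\}$, then
$$
\|\Xi\|_2^2\lesssim\varepsilon^2W\Big(\mathcal D+\frac{R^2W}{nt}\Big)+n^{-5},\qquad\|\Xi\|_q\lesssim\varepsilon W+n^{-5}. \tag{10}
$$

*Proof.* **Representation.** For each $k$ and $\zeta\in E_k$, put
$$v=\nabla f_k(x+\sqrt t\zeta),\qquad Q(y)=\mathbb E\,w^k\big(x+\sqrt t\,\zeta+\sqrt t\,P_k^\perp(Z+y)\big).$$
By (F3), $Q(y)=Q(0)\exp\{\mu\cdot y-b(y)\}$, where $\mu\in E_k^\perp$ and $b$ is convex with $b\ge0=b(0)$.

Let $\nu$ be the measure on pairs $(k,\zeta)$ with density $Q(0)$ relative to the standard Gaussian measure on each $E_k$. Its mass is $W$, and $\nu[v\cdot\zeta]=J$. Set $y=X'/\sqrt{nt}$ and, for $\theta\in[0,1]$,
$$e_\theta=\exp\{\theta\zeta\cdot y-\theta^2|P_ky|^2/2\},\qquad\Lambda_\theta=e_\theta\exp\{\theta\mu\cdot y-b(\theta y)\}.$$
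A Gaussian change of variables in $E_k$ gives the exact formulas
$$
w_t(x')=\nu[\Lambda_1],\qquad h_t(x')-h_t(x)=-\frac1{\sqrt n}\int_0^1\nu[(v\cdot X')\Lambda_\theta]\,d\theta. \tag{11}
$$
Write $\Lambda_\theta=1+\theta(\zeta+\mu)\cdot y+r^{(1)}_\theta+r^{(2)}_\theta-r^{(3)}_\theta$, where
$$
\begin{aligned}
r^{(1)}_\theta&=e_\theta-1-\theta\zeta\cdot y,\\
r^{(2)}_\theta&=(e_\theta-1)\,\theta\mu\cdot y+e_\theta(e^{\theta\mu\cdot y}-1-\theta\mu\cdot y),\\
r^{(3)}_\theta&=e_\theta e^{\theta\mu\cdot y}(1-e^{-b(\theta y)})\ge0 .
\end{aligned}
$$
Below, $\mathbb E$ is expectation over $X'$. Define $\mathcal D=\nu[\mathbb Er_1^{(3)}]$. Since $v\perp\mu$, the terms $1+\theta(\zeta+\mu)\cdot y$ contribute exactly $-\sigma^2J/(2n\sqrt t)$ to $\mathbb Eh_t(x')-h_t(x)$.

**Two bounds on $\mu$.** The vector $\mu$ is the mean of $P_k^\perp Z$ under the law tilted by $w^k$. So $|\mu|^2\le2\log(\beta/Q(0))$ by (5), and (7) gives
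$$\nu[|\mu|^2]\le40LW+2K\beta\tau. \tag{12}$$
Differentiating under the expectation shows that $\mu$ is also the tilted mean of $-2\beta\sqrt t\sum_{j\ge1}\pi_j(\nabla f_j-P_k\nabla f_j)$. Here $\nabla f_j\in E_j$ and $P_k\nabla f_j\in E_k$ have norm at most one. Thus $\mu\cdot y$ is sub-Gaussian with constant $CB\beta/\sqrt n$.

**Truncation.** For large $C_1,C_2$, the sub-Gaussian constants of $\mu\cdot y$ and $\zeta\cdot y$ are at most $c/\sqrt\ell$ and $c|\zeta|/(R\sqrt\ell)$, with $c$ as small as we wish. So $\Omega=\exp(|\zeta\cdot y|+|\mu\cdot y|)$ satisfies $\|\Omega\|_{4q}\le Ce^{|\zeta|^2/R^2}$.

Both $\Lambda_\theta$ and all $|r_\theta^{(i)}|$ are at most $3\Omega$. The region $|\zeta|>R$ has Gaussian measure at most $e^{-50L}$, so it contributes $O(n^{-5})$ to every estimate. Since $\|v\cdot X'\|_{2q}\lesssim\sqrt\ell$, the second bound in (10) follows from (11) and Minkowski's inequality.

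For $|\zeta|\le R$, let $\Gamma$ be the event that $|v\cdot X'|\le CB\sqrt\ell$ and that $|\zeta\cdot y|$, $|\mu\cdot y|$ and $|P_ky|$ are all at most one. Then $\mathbb P(\Gamma^c)\le Cn^{-40}$, so $\Gamma^c$ contributes $O(n^{-5})$ to the first and second moments below. On $\Gamma$ we have $|e_\theta-1|\le C(|\zeta\cdot y|+|P_ky|)$. Therefore
$$\|e_\theta-1\|_2\lesssim R/\sqrt{nt}. \tag{13}$$

**The term $r^{(1)}$.** Consider $\Psi(\zeta)=\mathbb E[r^{(1)}_\theta P_kX']$ and $\psi(\zeta)=\mathbb Er_\theta^{(1)}$. We have $\nabla_\zeta r_\theta^{(1)}=\theta(e_\theta-1)P_ky$. By (13) and Hölder's inequality, both functions are Lipschitz on $\{|\zeta|\le R\}$ with constant at most $C_3R/(4nt)$, for a suitable $C_3$.

For fixed $y$, the function $r_\theta^{(1)}$ is orthogonal to all affine functions of the Gaussian vector $\zeta$. The same is thus true of $\Psi$ and $\psi$. Compose them with the projection onto the ball of radius $R$, and subtract the resulting affine components, whose coefficients are $O(n^2e^{-25L})$. The new functions are globally Lipschitz with constant $C_3R/(2nt)$. Lemma 2(a) and Gaussian concentration, integrated against $\nu$, give
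$$
\nu[|v\cdot\Psi|]\le\frac{\chi C_3RJ}{nt}+O\Big(\frac{DW}{nt}+n^{-5}\Big),\qquad\nu[|\psi|]\lesssim\frac{DW}{nt}+n^{-5}.
$$

**The term $r^{(2)}$.** We have $\mathbb E(\mu\cdot y)^2=\sigma^2|\mu|^2/(nt)$. With (13), this gives $\mathbb E[|r_\theta^{(2)}|;\Gamma]\lesssim(R|\mu|+|\mu|^2)/(nt)$. By (12), its $\nu$-integral is $O(DW/(nt)+n^{-5})$.

Taking expectations in the first formula of (11) now proves (8).

**The term $r^{(3)}$.** Convexity gives $b(\theta y)\le b(y)$. So on $\Gamma$ we have $|v\cdot X'|\,r_\theta^{(3)}\lesssim\sqrt\ell\,r_1^{(3)}$, and this term contributes $O(\varepsilon\mathcal D+n^{-5})$ to the second formula of (11). Together, the three estimates prove (9).

Finally, on $\Gamma$,
$$(\Lambda_\theta-1)^2\le C\{(e_\theta-1)^2+(\mu\cdot y)^2+r_1^{(3)}\}.$$
Cauchy–Schwarz with respect to $\nu$, with (12) and (13), gives the first bound in (10). ∎

## 6. Proof of Theorem 1

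Let $U_a=n^{-1/2}\sum_{i\le a}X_i$, and let $\mathbb P_Y$ denote probability given all the $Y_i$. Put $\omega(v)=\min(\sqrt v,2-v)$ and
$$
\Delta=\sup\ \omega(v)\,\big\|\mathbb P_Y(\Phi(U_a+\sqrt tZ)\le s)-F_v(s)\big\|_q\le1 .
$$
The supremum is over $s\in\mathbb R$, integers $0\le a\le n$, and $t\ge0$ with total variance $v=a/n+t\in(0,2)$.

Let $\delta=C_4\varepsilon D\ell$. The constant $C_4$ is chosen last, and no implied constant depends on it. We prove
$$\Delta\lesssim\rho\delta+\Delta/C_4. \tag{14}$$
For large $C_4$ this gives $\Delta\lesssim\rho\delta$. The case $a=n$, $t=s=0$ is then the theorem.

Fix $a,t,s$. We may assume $\omega(v)>\delta$. We bound the probability from above, using the upper signs in what follows, and from below, using the lower signs.

**Step 1: the seed.** Let $N=\lceil64\ell nt_*\rceil$, so that $N/n\lesssim v/C_4^2$. If $a<N$, then already $t\ge t_*$, and we put $(a',t')=(a,t)$.

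Otherwise put $(a',t')=(a-N,\ t+\sigma_\mp^2N/n)$, so that $t'\ge t_*$. Apply Lemma 2(b) to the last $N$ summands, conditionally on the rest and with $qL$ in place of $L$. Replacing these summands by the Gaussian vector moves $\Phi$ in the unfavourable direction by at most $O(\sqrt{qLN/n})\le\delta$. The exceptional event has probability at most $CKe^{-20qL}$, so its $\mathbb P_Y$-probability has $L^q$ norm $O(n^{-5})$.

**Step 2: the path.** Put $t_{a'}=t'$ and, for $j=a',\dots,1$,
$$t_{j-1}=t_j+\sigma_j^2/n,\qquad\sigma_j^2=1\mp4\chi C_3R/\sqrt{nt_j}.$$
For large $C_2$, $\sigma_j^2\in[\frac12,\frac32]$. Hence $nt_j\ge1+(a'-j)/2$, and
$$
\sum_j\frac1{nt_j}\lesssim\ell,\qquad|j/n+t_j-v|\lesssim\chi R\ell\sqrt{v/n}\le\frac{\omega(v)\sqrt v}{C_4}. \tag{15}
$$
In particular, $\omega$ is at least $\omega(v)/2$ at $t_0$ and at each total variance $(j-1)/n+t_j^-$.

Let $s_0=s+2\delta$ for the upper bound and $s_0=s-3\delta$ for the lower bound. A bar denotes averaging over the smoothing level in $[s_0,s_0+\delta]$, followed by conditional expectation given the $Y_i$. Define
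$$
H_j=\overline{h_{t_j}(U_j)},\quad W_j=\overline{w_{t_j}(U_j)},\quad W_j^\circ=\overline{w_{t_j}(U_{j-1})},\quad W_j^-=\overline{w_{t_j^-}(U_{j-1})}.
$$
Since $\beta\delta\ge6L$, at each of these levels
$$\mathbf 1\{\Phi\le s_0-\delta\}-n^{-5}\le h\le\mathbf 1\{\Phi\le s_0+2\delta\}+n^{-5}. \tag{16}$$
As $w=\partial_sh$, the level average of $w$ is at most $\delta^{-1}(\mathbf 1\{s_0-\delta<\Phi\le s_0+2\delta\}+2n^{-5})$. Lemma 4 and the definition of $\Delta$ give
$$W_0+\|W_j^-\|_q\lesssim\mathcal W:=(\rho+\Delta/\delta)/\omega(v).$$
Put $T=1+W_0+\sum_jDW_j^-/(nt_j)$ and $W^*=\max_jW_j^\circ$. By (15), Lemma 5 and $q\ge\log n$,
$$\|T\|_q\lesssim D\ell\,\mathcal W,\qquad\|W^*\|_q\lesssim\mathcal W .$$

**Step 3: telescoping.** Let $\mathbb E_j$ denote expectation given $Y_1,\dots,Y_j$, and define the martingale sums
$$M=\sum_j(H_j-\mathbb E_{j-1}H_j),\qquad M'=\varepsilon\sum_j(W_j-\mathbb E_{j-1}W_j).$$
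Apply Lemma 6 at $x=U_{j-1}$ and $t=t_j$, once with $X$ and once with $N(0,\sigma_j^2I)$. Let $\mathcal D_j$ and $\mathcal D_j'$ be the barred values of $\mathcal D$ in the two cases.

By (8) and Lemma 5, $\sum_j\mathcal D_j'\lesssim T$. Moreover
$$W_j^\circ-\mathbb E_{j-1}W_j=(W_j^\circ-W_{j-1})+(W_{j-1}-W_j)+(W_j-\mathbb E_{j-1}W_j).$$
The first terms are bounded by Lemma 5, and the middle terms sum to $W_0-W_{a'}\le W_0$. So (8) also gives
$$\sum_j\mathcal D_j\lesssim T+|M'|/\varepsilon. \tag{17}$$
Now subtract the two instances of (9). By the choice of $\sigma_j$, the terms containing $J$ cancel exactly. Summing over $j$,
$$\pm(H_{a'}-H_0)\lesssim\varepsilon T+|M|+|M'|. \tag{18}$$

**Step 4: the martingales.** Since $\mathbb E[X_j\mid Y_j]=0$, the linear term $\nabla h_{t_j}\cdot X_j$ does not contribute to $H_j$. Thus the increments of $M$ and $M'$ are conditionally centred, barred versions of the variables $\Xi$ in (10).

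By Minkowski's inequality, each increment has $L^q$ norm $O(\varepsilon\mathcal W)$. By Minkowski's inequality, Cauchy–Schwarz and (17), the conditional variances sum to
$$O\big(\varepsilon^2W^*(T+|M'|/\varepsilon+R^2\ell W^*)+n^{-4}\big).$$
So (F5) shows that $m=\|M\|_q+\|M'\|_q$ satisfies
$$m\lesssim\{\ell\varepsilon\mathcal W(\varepsilon D\ell\mathcal W+m)\}^{1/2}+\varepsilon R\ell\,\mathcal W .$$
Therefore $m\lesssim\varepsilon D\ell\,\mathcal W$. The right side of (18) thus has $L^q$ norm
$$O(\varepsilon D\ell\,\mathcal W)=O\Big(\frac{\rho\delta+\Delta}{C_4\,\omega(v)}\Big).$$

**Conclusion.** By Step 1 and (16), $H_{a'}$ bounds the original probability from the required side, up to $O(n^{-5})$ in $L^q$. By (16), (15) and Lemma 4,
$$|H_0-F_v(s)|\lesssim\big(\rho\delta+\chi DR\ell/\sqrt n\big)/\sqrt v\lesssim\rho\delta/\omega(v),$$
because $\rho=R$ when $\chi=1$. This proves (14). ∎

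## 7. Proof of Theorem 2

From now on, $\lesssim$ and $O(\cdot)$ hide factors $C(B\ell)^C$. Put
$$\eta=R/\sqrt n,\qquad\delta=\eta\sqrt L+\sqrt n\,\eta^3 .$$
The claimed error is $O(\sqrt L\,\delta)$. We may assume that $\sqrt L\,\delta$ is smaller than the reciprocal of any prescribed hidden factor. In particular $\eta L\le1$ and $L^3\le n$.

### 7.1 A sharper Wilks expansion

Fix a model and drop its index. Put $X_i=\nabla m(Y_i,0)$ and $N_i(v)=N(Y_i;v)+|v|$.

**Lemma 7.** Outside a rare event for the joint law of the data and the weights,
$$\textstyle T=|n^{-1/2}\sum X_i|+O(\delta),\qquad T^\circ=|n^{-1/2}\sum e_iX_i|+O(\delta).$$

*Proof.* Say that a bound holds *in moments* if it holds in $L^r$ for $r$ up to any prescribed constant multiple of $L$. Such bounds can be multiplied, and they imply the same bounds outside a rare event.

For independent sub-Gaussian scalars $\xi_i$,
$$\textstyle n^{-1}\sum\xi_i^6\lesssim1\quad\text{in moments}. \tag{19}$$
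Indeed, for a threshold $b=O(\ell)$ the sum $\sum\xi_i^2\mathbf 1\{\xi_i^2>b\}$ has sub-exponential norm $O(1)$. Its cube is therefore $O(L^3)=O(n)$ in moments.

A $\frac12$-net of the sphere and Bernstein's inequality give, in moments,
$$\textstyle\max_i|X_i|\le\max_i\sup_{|v|=1}N_i(v)\lesssim R,\qquad\sup_{|v|=1}n^{-1}\sum_iN_i(v)^2\lesssim1. \tag{20}$$

Condition on weights satisfying $\max|u_i|\lesssim\sqrt L$, $n^{-1}\sum u_i^6\lesssim1$ and $|\bar u-1|\lesssim\sqrt{L/n}$, where $\bar u$ is their average. This excludes a rare event. Put $g_u=n^{-1}\sum u_iX_i$, and define $\varrho_u$ by
$$\textstyle n^{-1}\sum u_i\{m(Y_i,\theta)-m(Y_i,0)\}=g_u\cdot\theta-|\theta|^2/2+\varrho_u(\theta).$$
Let $\theta_u$ be the maximizer. The subscript $1$ denotes the same objects for unit weights.

**Step 1: first order.** We have $|g_u|\lesssim\eta$. Bernstein's inequality on an $n^{-2}$-net of $\Theta$, with (A3) and (20) between net points, gives outside a rare event
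$$\textstyle\sup_\theta\|n^{-1}\sum u_i\nabla^2m(Y_i,\theta)-\mathbb E\nabla^2m(Y,\theta)\|\lesssim\eta+\sqrt L\,\eta^2\lesssim\eta .$$
By (A1), the objective is strongly concave and $\theta_u$ is an interior point with $|\theta_u|\lesssim\eta$. By (A3), $\|\nabla^2\varrho_u(\theta)\|\lesssim\eta$ for $|\theta|\lesssim\eta$. The equation $\theta_u=g_u+\nabla\varrho_u(\theta_u)$ therefore yields
$$\theta_u=g_u+\nabla\varrho_u(g_u)+O(\eta^3),\qquad|\nabla\varrho_u(g_u)|\lesssim\eta^2. \tag{21}$$
Expanding about the maximizers gives $T^2=n|\theta_1|^2(1+O(\eta))$ and $T^{\circ2}=n|\theta_u-\theta_1|^2(1+O(\eta))$. This proves the lemma with error $O(\eta R)$, which suffices when $p_k\lesssim L$, after replacing $p$ by the model's own dimension $p_k$.

So take $p=p_k\ge C_0L$. Then $|g_1|\gtrsim\eta$ outside a rare event, by (2) and (A2). Also $|g_u-g_1|\gtrsim\eta$ outside a rare event for the joint law, since given the data this vector is Gaussian with covariance at least $I/(2Bn)$.

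**Step 2: second order.** Substituting (21) gives
$$
\begin{aligned}
T^2/n&=|g_1|^2+2\varrho_1(g_1)+O(\eta^4),\\
T^{\circ2}/n&=|g_u-g_1|^2+2\varrho_u(g_u)-2\varrho_u(g_1)-2(g_u-g_1)\cdot\nabla\varrho_1(g_1)+O(\eta^4).
\end{aligned}
$$
Put $\kappa=\eta^2\sqrt{L/n}+\eta^4$, so that $\sqrt n\,\kappa/\eta=\delta$. Since $\varrho(g)=\int_0^1g\cdot\nabla\varrho(\lambda g)\,d\lambda$, it remains to prove that $|g'\cdot\nabla\varrho_u(\lambda g)|\lesssim\kappa$ for $g,g'\in\{g_1,g_u\}$ and $\lambda\in[0,1]$. The same argument covers $\varrho_1$.

By Taylor's formula, this quantity is at most a constant times
$$
\Big|\frac1n\sum_i u_i(\nabla^2m(Y_i,0)+I)[g',g]\Big|+\Big|\frac1n\sum_i u_i\nabla^3m(Y_i,0)[g',g,g]\Big|+\frac1n\sum_i|u_i|N_i(g')N_i(g)^3+|\bar u-1||g||g'| .
$$
The last term is $O(\kappa)$.

For the third term, note that the $i$th summand of $g$ has $N_i$-seminorm $O(\sqrt L\,\eta^2)=O(\eta)$. The remaining summands add up to $4\mathbb E_I[\mathbf 1\{i\in I\}g_{I^c}]$, where $I$ is a uniformly random subset and $g_{I^c}$ is the part of $g$ indexed by $I^c$. Minkowski's inequality and (19), applied given $g_{I^c}$, show that $(n^{-1}\sum N_i(g)^6)^{1/6}\lesssim\eta$ in moments. By Hölder's inequality, the third term is $O(\eta^4)$.

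**Step 3: the two polynomial terms.** Expand the arguments $g,g'$ as sums over indices $j_1,j_2$ or $j_1,j_2,j_3$. Group the terms by the pattern of coincidences among $i$ and the $j$'s. Split the sample at random into four parts. The sum for each pattern is a constant multiple of the average, over splits, of the same sum with distinct indices restricted to distinct prescribed parts. We may therefore assume that different index classes range over disjoint, hence independent, parts.

The following bounds hold in moments.

* An index $j$ equal to $i$ contributes a factor $O((1+|u_i|)\eta^2)$, by (20).
* A *lone* index contributes a sub-Gaussian vector of norm $O(\eta)$. Its inner product with an independent vector $z$ is $O(|z|\sqrt{L/n})$.
* Two or three equal $j$'s, different from $i$, contribute a sum of rank-one tensors whose norms add up to $O(\eta^2)$ or $O(R^3/n^2)=O(\eta^4)$, respectively.
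* By (19), the average over $i$ of a product of at most six factors, each equal to $1+|u_i|$ or to $N_i(v)$ for a fixed unit vector $v$, is $O(1)$. With at most three such factors, one further factor $N_i(v')$ can be included uniformly over unit $v'$, by Cauchy–Schwarz and (20).

In the cubic term, suppose first that $a\ge1$ of the $j$'s equal $i$. Then the sum is $O(\eta^{2a}\eta^{3-a})=O(\eta^4)$. If $a=0$ and all the $j$'s coincide, it is again $O(\eta^4)$. Otherwise there is a lone index, paired with an independent vector of norm $O(\eta^2)$, and the sum is $O(\eta^2\sqrt{L/n})$.

In the quadratic term, $a=2$ gives $O(\eta^4)$. If $a=1$, a lone index is again paired with a vector of norm $O(\eta^2)$. If $a=0$, condition on the $j$-parts. The matrices $\nabla^2m(Y_i,0)+I$ are centred, so Bernstein's inequality gives $O(\eta^2(\sqrt{L/n}+L^{3/2}/n))=O(\kappa)$. ∎

### 7.2 Coverage

By (A2) and (A3), the stacked scores $X=(\nabla m_k(Y,0))_k$ satisfy (1) with constant $CB^2$. Let $G=(G_k)$ be the corresponding Gaussian vector, and put $\mathcal F(z)=\mathbb P(|G_k|\le z_k\ \forall k)$. By Lemma 4 and (A2), changing every $z_k$ by $O(\delta)$ changes $\mathcal F$ by $O(\sqrt L\,\delta)$.

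**Joint laws.** For each fixed $z$, Theorem 1 and Lemma 7 give
$$
\mathbb P(T_k\le z_k\ \forall k)=\mathcal F(z)+O(\sqrt L\,\delta),\qquad\mathbb P^\circ(T_k^\circ\le z_k\ \forall k)=\mathcal F(z)+O(\sqrt L\,\delta), \tag{22}
$$
the second with probability at least $1-C/n$.

To obtain the second statement, replace $|e_i|$ on the event $\{|e_i|>4\sqrt\ell\}$ by its conditional root mean square. The new weights $\bar e_i$ are symmetric, have variance one and are bounded by $C\sqrt\ell$. They all equal the $e_i$ with probability at least $1-n^{-6}$. Apply Theorem 1 to $(\bar e_iX_i,Y_i)$, and then Markov's inequality in $L^q$.

**Marginal quantiles.** Given the data, $n^{-1/2}\sum e_iX_i^{(k)}=\hat\Sigma^{1/2}Z$, where $\hat\Sigma$ is the sample second-moment matrix of block $k$. Let $\Sigma=\mathbb E\hat\Sigma$, and take $p=p_k$ in this paragraph. Outside a rare event, $\|\hat\Sigma-\Sigma\|\lesssim\eta$ and $|\operatorname{tr}(\hat\Sigma-\Sigma)|\lesssim p\sqrt{L/n}$. By (2),
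$$|Z^\top(\hat\Sigma-\Sigma)Z|\lesssim\min(\eta|Z|^2,\ \eta R\sqrt L).$$
Use the first bound if $p\le CL$, and otherwise the second together with $|Z|\ge cR$. In both cases, outside a rare event,
$$\big||\hat\Sigma^{1/2}Z|-|\Sigma^{1/2}Z|\big|\lesssim\eta\sqrt L. \tag{23}$$

Let $z_k(c)$ be the upper $c$-quantile of $|G_k|$, and put $\tau'=e^{-5L}$. By Markov's inequality, with probability at least $1-C/n$ the exceptional events of (23) and Lemma 7, over all $k$, have total $\mathbb P^\circ$-probability at most $\tau'$. Then, for all $k$ and $c\in(\tau',1-\tau')$,
$$z_k(c+\tau')-O(\delta)\le z_k^\circ(c)\le z_k(c-\tau')+O(\delta). \tag{24}$$

**The corrected level.** The function $\Psi(c)=1-\mathcal F(z(c))$ is nondecreasing and $K$-Lipschitz, with $\Psi(0)=0$ and $\Psi(c)\ge c$. Let $\gamma=O(\sqrt L\,\delta)$ have a sufficiently large implied factor, and suppose $2\gamma\le\alpha\le1-2\gamma$. Choose $c_\pm$ with $\Psi(c_\pm)=\alpha\pm\gamma$. Then $c_\pm\in(\tau',1-\tau')$ and $c_-<\alpha$.

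Apply (22) at the four deterministic vectors appearing in (24) for $c=c_\pm$. With probability at least $1-C/n$, the quantity $\mathbb P^\circ(\exists k:T_k^\circ>z_k^\circ(c))$ is below $\alpha$ at $c_-$ and above $\alpha$ at $c_+$. Hence $c_-\le c^\circ\le c_+$, and for all $k$,
$$z_k(c_++\tau')-O(\delta)\le z_k^\circ(c^\circ)\le z_k(c_--\tau')+O(\delta).$$
The first part of (22) now shows that the coverage is $1-\alpha+O(\sqrt L\,\delta)$. The remaining values of $\alpha$ follow because the coverage is monotone in $\alpha$. ∎

## 8. Proof of Theorem 3

In all three examples the $K$ blocks are independent and identically distributed. Put $\lambda=\log K$.

We use one observation. Let $M$ be the maximum of $K\ge4$ independent copies of a variable with a log-concave density, tail function $\bar F$ and median $z_0$. Suppose $\bar F(z)\le1/K$ and $z-z_0\le C\sqrt\lambda$. Concavity of $\log\bar F$ gives $\bar F(z-h)\ge e^{ch\sqrt\lambda}\bar F(z)$ for $0\le h\le z-z_0$. Hence, for all $h\ge0$,
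$$\mathbb P(M\le z-h)\le\max\big\{2^{-K},\ \mathbb P(M\le z)^{\exp(ch\sqrt\lambda)}\big\}. \tag{25}$$

**(a)** Let each block be $(\epsilon,\sqrt{1+\epsilon}\,Z')$, where $\epsilon$ is a random sign, $Z'\sim N(0,I_{p'})$ is independent of it, and $p'=p-1$. The block is isotropic and satisfies (1) with $B=2$. Its normalized sum has the law of $(S_0,(1+S_0/\sqrt n)^{1/2}Z')$, where $S_0$ is a normalized sum of signs. Put
$$Q(x_0,x')=x_0+\frac{|x'|^2-p'}{100\sqrt{p'}},\qquad V=\frac{|Z'|^2-p'}{100\sqrt{p'}},\qquad a=\frac{\sqrt{p'/n}}{100}.$$
Then $Q(S^{(k)})=(1+a)S_0+V+S_0V/\sqrt n$, while $Q(G^{(k)})=Z_0+V$. By Tusnády's lemma [BM89], we can couple each block so that $|S_0-Z_0|\le C(1+Z_0^2)/\sqrt n$.

With probability at least $1-CK^{-2}$, all blocks have $|Z_0|\le3\sqrt\lambda$ and $|V|\le\sqrt\lambda/10$, and some block has $Z_0\ge\sqrt\lambda$. The block attaining $M=\max_kQ(G^{(k)})$ then has $Z_0\ge0.8\sqrt\lambda$. Since $p\ge CL$,
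$$\max_kQ(S^{(k)})\ge M+0.8a\sqrt\lambda-C\lambda/\sqrt n\ge M+a\sqrt\lambda/2 .$$
Take $A_k=\{Q\le z\}$, where $z$ is the median of $M$. By (25), the two probabilities differ by at least $ca\lambda-CK^{-2}\ge c'L\sqrt{p/n}$.

**(b)** Take $m(y,\theta)=y\cdot\theta-\psi(\theta)$ on the unit ball, with
$$\psi(\theta)=|\theta|^2/2+\log\cosh(|\theta|^2/4).$$
This is the exponential family generated by $\frac12N(0,\frac12I)+\frac12N(0,\frac32I)$. Let the data be $N(0,I_p)$. Then (A1)–(A3) hold with an absolute $B$. The Legendre transform satisfies $\psi^*(y)=|y|^2/2-|y|^4/32+O(|y|^6)$, and this expansion may be differentiated.

Put $g=\bar Y$, $g^\circ=n^{-1}\sum e_iY_i$ and $b=\{g^\circ-(\bar u-1)g\}/\bar u$. Outside a rare event,
$$T^2=2n\psi^*(g),\qquad T^{\circ2}=2n\bar u\{\psi^*(g+b)-\psi^*(g)-b\cdot\nabla\psi^*(g)\}.$$
The hypotheses imply $p/L\ge n^{\epsilon}$ for large $n$. So outside a rare event, $|g|^2$ and $|g^\circ|^2$ are $(1+o(1))p/n$, and $g\cdot g^\circ=o(p/n)$. Put $h=p^{3/2}/(32n)$. Then $h\sqrt{\log(2K)}\to\infty$ and $O(\eta\sqrt L)=o(h)$, and we obtain
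$$T=\sqrt n\,|g|-(1+o(1))h,\qquad T^\circ=\sqrt n\,|g^\circ|-(3+o(1))h .$$

The union bound gives $c^\circ\ge\alpha/K$. Let $z$ be the upper $\alpha/(2K)$-quantile of $|Z|$. By (23) and the argument for (24), all critical values are at most $z-(3+o(1))h$ with probability tending to one. Since $\sqrt n\,g$ is exactly standard Gaussian, the coverage is at most
$$\mathbb P(|Z|\le z-h)^K+o(1).$$
This tends to zero by (25) if $K\to\infty$. If $K$ is bounded, then $h\to\infty$ and it tends to zero by Gaussian concentration.

**(c)** Take $m(y,\theta)=y\theta-\theta^2/2$ on $[-1,1]$. Let $Y$ be a standardized Bernoulli$(1/3)$ variable, so that $Y^2=1+\gamma Y$ with $\gamma=\mathbb EY^3>0$. With probability tending to one, all sample means lie in $(-1,1)$.

In that case $T=\sqrt n\,|\bar Y|$, and $T^\circ\le\hat\sigma|Z|/\sqrt{\bar u}$ whenever $\bar u>0$. Here $\hat\sigma^2=1+\gamma\bar Y-\bar Y^2$, and given the data, the standard normal variable $Z=\sum e_i(Y_i-\bar Y)/(\hat\sigma\sqrt n)$ is independent of $\bar u$.

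Let $\mathbb P(|Z|>z)=\alpha/(2K)$, so that $z^2\sim2L$. Since $z^2/\sqrt n\to0$, we have $\mathbb P^\circ(T^\circ>\hat\sigma z)\le(1+o(1))\alpha/(2K)$. As $c^\circ\ge\alpha/K$, each critical value is at most $\hat\sigma z\le(1+\gamma\bar Y/2)z$.

A block therefore fails to cover if $\sqrt n\,\bar Y<-x$, where $x=z/(1+\gamma z/(2\sqrt n))$. Since $x^4/n\to0$, Cramér's moderate deviation theorem shows that this has probability
$$\mathbb P(Z>x)\exp\Big\{-\frac{\gamma x^3}{6\sqrt n}+o(1)\Big\}=\frac\alpha{4K}\exp\Big\{\frac{\gamma z^3}{3\sqrt n}+o(1)\Big\}.$$
The exponent tends to infinity and the blocks are independent, so the coverage tends to zero. ∎
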